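# A short proof of the delay advantage of coding in packet erasure networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dikaliotis, Dimakis, Ho and Effros studied the expected time to send $n$ packets across an erasure network of capacity $C$. They showed that random linear coding takes time $n/C+O(1)$ when the minimum cut is unique, whereas routing takes time $n/C+\Omega(\sqrt n)$. We give a short, self-contained proof. The coding bound is a union bound followed by two convergent series. The routing bound is a pigeonhole argument followed by the central limit theorem. The proof also removes the assumption that the field is large.

## 1. Introduction

### Model

A network is a directed multigraph with $v$ nodes, $k$ links, a source $s$ and a sink $d$. Cycles are allowed. In slot $t=1,2,\dots$ each link $e$ can carry one packet, which arrives if $X_t(e)=1$ and is erased if $X_t(e)=0$. These variables are independent, with $\mathbb E X_t(e)=c_e=1-p_e>0$. A link is *lossy* if $p_e>0$. A packet received in one slot can be used from the next.

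For a set $H$ of links, put $X_t(H)=\sum_{e\in H}X_t(e)$ and $c(H)=\sum_{e\in H}c_e$. A *cut* is the set of links leaving a node set that contains $s$ but not $d$. The capacity $C$ is the minimum of $c(H)$ over cuts, and we assume $C>0$.

**Coding.** Identify packets with their coefficient vectors in $\mathbb F_q^n$. Initially the source holds a basis and the other nodes hold nothing. In each slot, each link carries an independently chosen uniform vector from the span of the packets held by its tail. The time $T_n^{c}$ is the first slot after which the packets at $d$ span $\mathbb F_q^n$.

**Routing.** Each packet is assigned an $s$–$d$ path before transmission begins. It is forwarded along that path, with retransmissions after erasures. Feedback and scheduling are unrestricted. The time $T_n^{r}$ is the slot in which the last packet arrives.

### The theorem

Call a link *critical* if it belongs to a minimum cut. Call the network *degenerate* if it has only one critical link, or if no critical link is lossy.

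**Theorem.** Fix a network.

**(a)** If the minimum cut is unique, there is a constant $K$ such that, for all $n\ge1$ and every field size $q\ge 2$,
$$n/C\le \mathbb E T_n^{c}\le n/C+K.$$

**(b)** If the network is not degenerate, there is $\kappa>0$ such that, for all large $n$, every routing scheme satisfies
$$\mathbb E T_n^{r}\ge n/C+\kappa\sqrt n.$$

This is the main result of Dikaliotis, Dimakis, Ho and Effros [1, Theorem 4]. Their statement omits the hypothesis in (b), but some hypothesis is needed: on a single link, $\mathbb E T_n^r=n/C$. Proposition 1 shows that (b) fails in every degenerate network. So we prove (b) in exactly the networks where it is true.

### Previous work

For line networks, Pakzad, Fragouli and Shokrollahi [3] found an excess delay of order $\sqrt n$ when the links are identical. The authors of [1] found a bounded excess when the worst link is unique [2]. Heidarzadeh and Banihashemi [4] studied line networks over $\mathbb F_2$. Haeupler [5] obtained order-optimal stopping times for general networks and fields.

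The only proof of the Theorem that I know of is the one in [1], which assumes a large field.

- For coding, it reduces the network to parallel paths with correlated erasures. It then uses Weber's interchangeability theorem, the Hsu–Burke theory of stationary tandem queues, a stochastic monotonicity argument, and the roots of a linear recurrence.
- For routing, it solves a two-dimensional recurrence by $Z$-transforms. It then estimates the resulting double sum with Stirling's formula, a concavity analysis and harmonic numbers.

### What is new

Sections 2 and 3 contain the whole proof and use none of these tools. Their only outside inputs are Wald's identity and the central limit theorem.

We begin with Haeupler's idea of following one dual vector through the network [5], and with a union bound over cuts in the style of [6, 7]. The new step is the order of summation. A cut that moves forward in time contains the bottleneck during a single interval. Summing over the length of that interval first removes $n$ from the bound, and what remains is a convergent series.

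The proof also gives more than [1]. Part (a) holds over every finite field, including $\mathbb F_2$. Part (b) covers every allocation of packets to paths, whereas the calculation in [1] treats the proportional allocation.

Section 4 is not needed for the Theorem. It proves Proposition 1 and recovers the other theorems of [1]. We do not rederive the exact formula in [1] for the expected maximum of two negative binomial variables, since the proof no longer needs it.

## 2. Coding: proof of (a)

Write $T=T_n^c$. Fix a minimum cut $F$, and let
$$N_t=X_1(F)+\dots+X_t(F),\qquad \tau=\min\{t:N_t\ge n\}.$$
Every packet at the sink is a combination of packets that crossed $F$, so $T\ge\tau$. Wald's identity gives $C\,\mathbb E\tau=\mathbb E N_\tau\in[n,n+k)$. It therefore suffices to bound
$$\mathbb E(T-\tau)=\sum_{t\ge0}\mathbb P(T>t,\ N_t\ge n). \tag{1}$$

A *word* is a sequence $w=(H_1,\dots,H_t)$ of sets of links, called its letters. Its weight is $X(w)=\sum_{u=1}^t X_u(H_u)$. A word is a *moving cut* if there are node sets
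$$s\in S_0\subseteq S_1\subseteq\dots\subseteq S_t\not\ni d$$
such that $H_u$ is the set of links from $S_{u-1}$ to the complement of $S_u$. Moving cuts have two properties.

- **(P1)** All but at most $v$ letters are cuts, because $S_u$ changes fewer than $v$ times.
- **(P2)** Each link belongs to $H_u$ for an interval of values of $u$, possibly empty. Indeed, its tail is in $S_{u-1}$ from some time on, and its head is outside $S_u$ up to some time.

Following [5], say that a node *knows* a nonzero $y\in\mathbb F_q^n$ if it holds a packet $x$ with $x\cdot y\ne0$. A word *blocks* $y$ if, for every $u$ and every link in $H_u$, the tail knows $y$ at time $u-1$ and the head does not know $y$ at time $u$. A word is *blocking* if it blocks some nonzero $y$. Shrinking the letters of a blocking word leaves it blocking.

**Lemma.** If $T>t$, some moving cut of length $t$ is blocking. Moreover, for every word $w$ and every $z\in(1,2]$,
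$$\mathbb P(w\text{ is blocking}\mid X)\le z^{\,n-X(w)}.$$

*Proof.* If $T>t$, some nonzero $y$ is orthogonal to all packets at $d$ at time $t$. Let $S_u$ be the set of nodes that know $y$ at time $u$. The resulting moving cut blocks $y$.

Now fix $w$, $y$ and the erasures $X$. Given the past, packets sent by nodes that know $y$ are orthogonal to $y$ independently, each with probability $1/q$. For $w$ to block $y$, this must happen to all $X(w)$ packets delivered on the links of $w$. A union bound over $y$ shows that $w$ is blocking with probability at most $\min(1,q^{\,n-X(w)})\le z^{\,n-X(w)}$. ∎

We now choose $z$. This is the only place where uniqueness of $F$ is used. For a set $H$ of links, let
$$\varphi_H(z)=\mathbb E\, z^{X_1(F)-X_1(H)}.$$
If $H$ is a cut other than $F$, then $\varphi_H(1)=1$ and $\varphi_H'(1)=C-c(H)<0$. Hence we can fix $z\in(1,2]$ and $\rho\in(0,1)$ such that $\varphi_H(z)\le\rho$ for all such cuts. For every $H$ we have $\varphi_H(z)\le 2^k$.

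**Step 1: isolate the bottleneck.** By (P2), the letters of a moving cut that contain $F$ are consecutive. Shrink each of them to $F$. The result has the form $\alpha F^j\beta$, where $F^j$ denotes $j\ge 0$ copies of $F$, and no letter of $\alpha$ or $\beta$ contains $F$.

Let $\mathcal P_m$ be the set of pairs $(\alpha,\beta)$ of total length $m$ that arise in this way from moving cuts of any length. Such a pair is determined by the length of $\alpha$ and the interval that each link occupies in $\alpha\beta$. Therefore
$$|\mathcal P_m|\le (m+1)^{2k+1}.$$
By (1) and the Lemma,
$$\mathbb E(T-\tau)\le\sum_{m\ge0}\ \sum_{(\alpha,\beta)\in\mathcal P_m}\ \sum_{j\ge0}\mathbb E\big[z^{\,n-X(\alpha F^j\beta)};\ N_{m+j}\ge n\big]. \tag{2}$$

**Step 2: sum over $j$.** The walk $N$ is nondecreasing, and at each step it moves with probability $\pi=\mathbb P(X_1(F)>0)>0$. It therefore spends expected time at most $1/\pi$ at any integer. So for every integer $r$,
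$$\sum_{j\ge0}\mathbb E\big[z^{\,r-N_j};\ N_j\ge r\big]\le\frac1\pi\sum_{i\ge0}z^{-i}=:K_0. \tag{3}$$

Fix $(\alpha,\beta)\in\mathcal P_m$ and write
$$X(\alpha F^j\beta)=M+Y,\qquad N_{m+j}=M+Z,$$
where $M$ counts the successes on $F$ in the middle $j$ slots. Then $M$ has the law of $N_j$. The pair $(Y,Z)$ involves only the other $m$ slots, so it is independent of $M$, and its law does not depend on $j$. Condition on $(Y,Z)$ and apply (3) with $r=n-Z$. The innermost sum in (2) is then at most
$$K_0\,\mathbb E z^{Z-Y}=K_0\prod_{H\text{ in }\alpha\beta}\varphi_H(z)\le K_0\,2^{kv}\rho^{\,m-v}.$$
The product runs over the $m$ letters of $\alpha\beta$, and the inequality uses (P1).

**Step 3: sum over $m$.** We conclude that
$$\mathbb E(T-\tau)\le K_0\,2^{kv}\sum_{m\ge0}(m+1)^{2k+1}\rho^{\,m-v}<\infty .$$
This bound depends on neither $n$ nor $q$, which proves (a). ∎

**Remark 1.** In [1], unlucky coding coefficients are neglected: the sink decodes as soon as the minimum cut of the realized transmissions reaches $n$. This idealized time lies between $\tau$ and $T$, because no code can beat a cut. So (a) holds for it too.

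**Remark 2.** We used only that the vectors $X_1,X_2,\dots$ are i.i.d. Erasures within a slot may be arbitrarily dependent. This covers the dependence between paths treated in the proof of [1, Theorem 2].

## 3. Routing: proof of (b)

Write $T=T_n^r$. Let $\sigma_e(m)$ be the time of the $m$th success of link $e$. It is a sum of $m$ independent geometric variables, each with mean $1/c_e$ and variance $p_e/c_e^2$. Call $a_e=nc_e/C$ the *share* of $e$.

Take a minimum cut $F$. Charge each packet to one link of $F$ on its path, and let $n_e$ be the number charged to $e$. Then $T\ge\sigma_e(n_e)$ for every $e\in F$, and
$$C\,\mathbb ET-n=\sum_{e\in F}c_e\,\mathbb E\big[T-\sigma_e(n_e)\big]. \tag{4}$$

We claim that $F$ and two distinct links $e\in F$ and $f$ can be chosen so that at least one of $e,f$ is lossy, $n_e\le a_e$, and at least $a_f$ packets use $f$.

- Suppose some minimum cut $F$ contains a lossy link $g$ and another link. The numbers $n_h-a_h$, for $h\in F$, sum to zero. Hence some $h\ne g$ in $F$ satisfies $(n_g-a_g)(n_h-a_h)\le0$. Take $e,f$ to be $g,h$ in the appropriate order.
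- Otherwise, a lossy critical link $e$ is a minimum cut $F$ by itself. Then $C<1$, so every critical link is lossy and is a cut by itself. Let $f$ be a second critical link. All $n=a_e=a_f$ packets use both $e$ and $f$.

For these links,
$$T-\sigma_e(n_e)\ \ge\ W_n:=\sigma_f(\lceil a_f\rceil)-\sigma_e(\lfloor a_e\rfloor).$$
The two terms of $W_n$ are independent, and $\mathbb EW_n\ge0$. By the central limit theorem, $(W_n-\mathbb EW_n)/\sqrt n$ converges in law to a centered normal variable with variance $(p_e/c_e+p_f/c_f)/C>0$. So there is $\eta>0$ with $\mathbb P(W_n\ge\sqrt n)\ge\eta$ for all large $n$.

The law of $W_n$ depends on the scheme only through the pair $(e,f)$, and there are finitely many pairs. Thus $\eta$ and the threshold for $n$ can be chosen independently of the scheme. Every random variable on the right of (4) is nonnegative, so
$$C\,\mathbb ET-n\ge \big(\min_g c_g\big)\,\eta\sqrt n .$$
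This proves (b). ∎

## 4. Supplements

### 4.1 The hypothesis in (b) is necessary

**Proposition 1.** Every degenerate network has a routing scheme with $\mathbb ET_n^r\le n/C+O(\log n)$.

*Proof.* For a critical link put $\gamma_e=c_e/C$, which is rational by degeneracy. For every other link choose a rational $\gamma_e<c_e/C$, so close to $c_e/C$ that every cut still has $\gamma$-capacity at least $1$. The max-flow min-cut theorem gives a unit flow within these capacities, made of simple paths with rational weights.

Fix a minimum cut $F$. Choose an integer $b\sim B\log n$ divisible by $|F|$ and by the denominators of the weights, where $B$ is a large constant. Group the packets into $\lceil n/b\rceil$ batches of size $b$, padding the last, and split each batch according to the weights.

Let idle links send dummy packets. Divide time into frames, each containing exactly $b$ successes on $F$. A frame has mean length $b/C$. Schedule hop $h$ of batch $i$ in frame $i+h-1$. This uses at most $n/b+v$ frames, and asks link $e$ to carry at most $b\gamma_e$ packets per frame.

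A critical link has exactly $b\gamma_e$ successes in each frame. By Chernoff bounds, any other link has at least that many, except with probability $e^{-\Omega(b)}$. For large $B$, the whole schedule therefore succeeds with probability $1-O(1/n)$. If it fails, send the remaining packets afterwards, one at a time along their paths, in expected time $O(n)$. The total expected time is at most $(n/b+v)b/C+O(1)$. ∎

### 4.2 Several minimum cuts, and concentration

**Proposition 2.** For every network there are $A,a>0$ such that, for all $n\ge4v^2$ and $\lambda\ge0$,
$$\mathbb P\big(|T_n^c-n/C|>\lambda\sqrt n\big)\le Ae^{-a\lambda}.$$

*Proof.* We use Hoeffding's maximal inequality [8]. For $t$ independent variables in $[0,k]$, the probability that some centered partial sum is at least $\theta>0$ is at most $\exp(-2\theta^2/(k^2t))$. The same bound holds for deviations below $-\theta$.

Let $\Delta$ be the maximum of $|X_1(H)+\dots+X_u(H)-u\,c(H)|$ over cuts $H$ and $u\le t$. Apart from at most $v$ slots, a moving cut $w$ of length $t$ consists of at most $v$ runs, each repeating one cut. Hence
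$$X(w)\ge C(t-v)-2v\Delta.$$
There are at most $(t+2)^v$ such moving cuts, since each is determined by when, if ever, each node enters $S_u$.

Suppose $x=C(t-v)-n>0$. On the event $\Delta\le x/(4v)$, every moving cut has weight at least $n+x/2$. The Lemma with $z=2$ and Hoeffding's inequality give
$$\mathbb P(T_n^c>t)\le (t+2)^v2^{-x/2}+2^{v+1}\exp\Big(-\frac{x^2}{8v^2k^2t}\Big).$$
If $t=n/C+y$ with $y\ge\sqrt n$, then $x\ge Cy/2$ and $t\le(1+1/C)y\sqrt n\le(1+1/C)y^2$. So the right side is at most $Ae^{-ay/\sqrt n}$ for suitable constants.

If $t=n/C-y\ge1$ with $y\ge\sqrt n$, then
$$\mathbb P(T_n^c\le t)\le\mathbb P(N_t\ge n)\le\exp\Big(-\frac{2C^3y^2}{k^2n}\Big)\le e^{-ay/\sqrt n},$$
provided $a\le 2C^3/k^2$. Enlarging $A$ accounts for rounding and for small $\lambda$. ∎

Remarks 1 and 2 apply to this proof as well. Integrating over $\lambda$ gives $\mathbb ET_n^c=n/C+O(\sqrt n)$ in every network. We obtain three more theorems of [1].

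- **[1, Theorem 2].** Parallel paths that each have a single worst link have a unique minimum cut, so the excess delay of coding is $O(1)$ by (a). In all other cases it is $O(\sqrt n)$.
- **[1, Theorem 3].** This is (b) for parallel paths. Two or more such paths form a nondegenerate network whenever some link is lossy.
- **[1, Theorem 5].** For $0<\delta<1/2$, we get $\mathbb P(|T_n^c-\mathbb ET_n^c|>n^{1/2+\delta}/C)\le e^{-\Omega(n^\delta)}$. This improves the bound $2C/n+o(1/n)$ given there.

### 4.3 The explicit constant for a line

Part (a) already gives bounded excess delay on a line with a unique worst link. For completeness we prove the sharper statement of [1, Theorem 1], using two standard last-passage tools: path crossing and the local form of Burke's property (see [9]).

On a line, greedy forwarding and idealized coding take the same time $T_n$. In both, a success raises the receiver's rank exactly when the sender's rank is larger.

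**Proposition 3.** On a line of $\ell$ links with unique worst link $m$, the excess $D(n)=\mathbb ET_n-n/C$ is nondecreasing in $n$, and
$$D(n)\le\sum_{i\ne m}\frac{p_m}{p_m-p_i}.$$

*Proof.* Write $g\sim G(p)$ if $g$ is a positive integer variable with $\mathbb P(g>r)=p^r$ for $r\ge1$. Packet $j$ crosses link $i$ at time
$$L_{ij}=\max(L_{i-1,j},L_{i,j-1})+g_{ij},\qquad L_{0j}=L_{i0}=0,$$
where the $g_{ij}\sim G(p_i)$ are independent. Thus $T_n$ is the largest weight of a monotone lattice path from $(1,1)$ to $(\ell,n)$. Let $h_{a,b}(n)$ be the expected time for $n$ packets on links $a,\dots,b$ alone. When two paths meet, exchanging their tails preserves their total weight.

Every path from $(1,1)$ to $(m,n+1)$ meets every path from $(1,2)$ to $(\ell,n+1)$. Hence
$$h_{1,\ell}(n+1)-h_{1,\ell}(n)\ge h_{1,m}(n+1)-h_{1,m}(n)\ge\mathbb Eg_{m,n+1}=1/C,$$
which proves monotonicity.

Every path from $(1,1)$ to $(\ell,n)$ meets the path along row $m$. Hence
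$$h_{1,\ell}(n)+n/C\le h_{1,m}(n)+h_{m,\ell}(n).$$
Rotating the array by $180^\circ$ reverses the order of the links and preserves the largest path weight. So it suffices to prove the upper bound when $m=1$.

Put $p=p_1$. For each $i>1$, replace $g_{i1}$ by an independent $G(p_i/p)$ variable, which is stochastically larger. We claim that in each row the gaps $L_{ij}-L_{i,j-1}$, $j\ge2$, are now i.i.d. $G(p)$. This holds in row $1$.

For the inductive step, let $I_j$ and $I_j'$ be the gaps in rows $i-1$ and $i$, and let $J_j=L_{ij}-L_{i-1,j}$. Then $J_1=g_{i1}$, and
$$I_j'=g_{ij}+(I_j-J_{j-1})^+,\qquad J_j=g_{ij}+(J_{j-1}-I_j)^+.$$
For independent $I\sim G(p)$ and $J\sim G(p_i/p)$, memorylessness shows that $\min(I,J)\sim G(p_i)$ is independent of $I-J$. The displayed update replaces this minimum by an independent copy, so it preserves the law of $(I,J)$. By induction on $j$, the variables $I_2',\dots,I_j',J_j$ are independent, with each $I'$ distributed as $G(p)$ and $J_j$ as $G(p_i/p)$. This proves the claim.

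Adding the first column and the gaps of the last row gives
$$\mathbb ET_n\le \frac1C+\sum_{i>1}\frac{1}{1-p_i/p}+\frac{n-1}{C}=\frac nC+\sum_{i>1}\frac{p}{p-p_i}.\qquad ∎$$

## References

1. T. K. Dikaliotis, A. G. Dimakis, T. Ho and M. Effros, *On the delay advantage of coding in packet erasure networks*, arXiv:1211.3174 (2012).
2. T. K. Dikaliotis, A. G. Dimakis, T. Ho and M. Effros, *On the delay of network coding over line networks*, Proc. IEEE ISIT 2009; arXiv:0910.3975.
3. P. Pakzad, C. Fragouli and A. Shokrollahi, *Coding schemes for line networks*, Proc. IEEE ISIT 2005.
4. A. Heidarzadeh and A. H. Banihashemi, *How fast can dense codes achieve the min-cut capacity of line networks?*, arXiv:1202.0343 (2012).
5. B. Haeupler, *Analyzing network coding gossip made easy*, Proc. ACM STOC 2011; arXiv:1010.0558.
6. R. Ahlswede, N. Cai, S.-Y. R. Li and R. W. Yeung, *Network information flow*, IEEE Trans. Inform. Theory 46 (2000).
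7. A. F. Dana, R. Gowaikar, R. Palanki, B. Hassibi and M. Effros, *Capacity of wireless erasure networks*, IEEE Trans. Inform. Theory 52 (2006).
8. W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963).
9. M. Balázs, E. Cator and T. Seppäläinen, *Cube root fluctuations for the corner growth model associated to the exclusion process*, Electron. J. Probab. 11 (2006).
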